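# Partitions Are the Only Obstacle to Randomized Set Agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-set agreement among $n$ asynchronous processes that exchange messages and may crash. We ask when a randomized protocol solves the problem without error and terminates almost surely, against an adversary that sees the whole history. A partition argument excludes $t\ge kn/(k+1)$ crashes, whereas for fixed $k$ the known randomized protocols tolerate at most about $n/2$ crashes.

We show that the partition bound is exact. More generally, randomized $k$-set agreement is solvable over a quorum system if and only if there are no $k+1$ pairwise disjoint quorums, and its weakest failure detector is $\Sigma_k$. The protocol, like the solution of almost-sure reachability in games with imperfect information, draws uniformly among safe choices. For arbitrary tasks no effective characterization exists: randomized solvability is undecidable for a fixed quorum system on six processes.

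## 1 Introduction

We consider the $k$-set agreement problem [11], in which each of $n$ processes has an input, every process that does not crash must output one of the inputs, and at most $k$ different values may be output. The case $k=1$ is consensus. The least achievable $k$ is a standard measure of the coordination power of a distributed system. We focus on asynchronous message passing with up to $t$ crashes.

The problem is a game with imperfect information. The processes form a team whose members see only the messages they receive, and an adversary who sees everything schedules the messages and the crashes. With deterministic strategies, the team wins if and only if $t<k$ [11, 6, 17, 21]. With randomized strategies, we still require that the outputs are never wrong, but only that they are produced with probability $1$. Ben-Or [3] showed that consensus then becomes solvable for $t<n/2$.

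As an example, take five processes of which three may crash. Any two processes that hear only from each other must eventually output, since the other three may have crashed. Two disjoint pairs can be isolated at the same time, so two different outputs are unavoidable. There is no room for a third pair, but deterministic protocols need four values. Do two values suffice with randomization? The difficulty is that a process may output and fall silent, after which the others regroup into different pairs without knowing what was output.

In general, the partition argument shows that $t<kn/(k+1)$ is necessary. This bound is attained if all crashes occur before the protocol starts [4, Theorem 8], or if an oracle eventually provides a correct leader [7]. Coins do not replace such an oracle, because the adversary sees which leader is drawn and can delay it. Randomized protocols for set agreement were given by Mostéfaoui, Raynal, and Moumen [20, 19]. To our knowledge, neither these nor any other randomized protocols tolerate a constant fraction of crashes above one half when $k$ is fixed.

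One can go slightly beyond one half by splitting the sets of $n-t$ processes into $k$ intersecting families and running a consensus protocol in each. By Lovász's theorem on Kneser graphs [18], this works only for $t\le(n+k-2)/2$, the threshold found by Bouzid and Travers for parallel consensus [8]. Our example is already out of its reach.

A related question asks how much information about failures is needed when any number of processes may crash. Bonnet and Raynal [5] showed that deterministic protocols need the quorum failure detector $\Sigma_k$. For $1<k<n-1$ it is not sufficient, even together with the leader detector $\Omega_k$ [4].

In this paper, we settle both questions for randomized protocols. Randomized $k$-set agreement is solvable exactly when $t<kn/(k+1)$, and over an arbitrary quorum system exactly when there are no $k+1$ pairwise disjoint quorums (Section 3). Its weakest failure detector is $\Sigma_k$, in every environment (Section 4.1). Only private coins are used.

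Our proof shares a general scheme with the solution of almost-sure reachability by Doyen and Soullard [14], which extends that of [10]. Their player draws uniformly among the actions that preserve an invariant in all the histories it cannot distinguish. Progress is then proved as if information were perfect: some allowed action is good for the actual history, and it is drawn with bounded probability even though the player cannot identify it. Their theorem concerns one synchronous player and a visible target. Our setting needs two new ingredients. The first is a rule for choosing the good actions of a whole team in which every surviving value is charged to a separate quorum. The second is a recursion on $k$ that makes the target visible: processes that a quorum cannot see must solve a smaller set agreement problem among themselves.

Several other ideas that we use are classical. Arguments with a player who fixes the coins appear as scheduler-luck games in [13]. Alternating a phase that promotes agreement with one that detects it goes back to [3], see also [23, 1]. Our flooding lemma is a variant of the stable vectors of [2].

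Where consensus is available, Chor and Moscovici [12] characterized combinatorially all tasks that have a randomized solution. For every quorum system, our theorem yields such a characterization of the colorless tasks whose output is determined when all inputs agree (Section 4.2). It cannot be extended to all tasks. The undecidability known for deterministic protocols [15, 16] reappears for randomized protocols in a system with two disjoint quorums (Section 4.3).

In summary, randomization removes every obstacle to set agreement except partitions. Our results concern solvability, and we prove no bound on the running time. We do not determine the weakest failure detector for deterministic protocols.

The two lemmas behind the main theorem are proved in the appendix.

## 2 Definitions

### 2.1 Basic notions

*Quorums.* Let $\Pi=\{1,\dots,n\}$ be the set of processes. A *quorum system* is a nonempty family $\mathcal Q$ of nonempty subsets of $\Pi$. The *packing number* $\mathrm{pk}_{\mathcal Q}(X)$ of $X\subseteq\Pi$ is the largest number of pairwise disjoint quorums contained in $X$. It is monotone in $X$ and in $\mathcal Q$, and

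$$\mathrm{pk}_{\mathcal Q}(Y)+\mathrm{pk}_{\mathcal Q}(Z)\le \mathrm{pk}_{\mathcal Q}(Y\cup Z)\qquad\text{if }Y\cap Z=\varnothing. \tag{1}$$

*Interior.* As in [14], the *interior* of a set $T$ under an equivalence $\sim$ is the set of elements whose whole class is contained in $T$.

### 2.2 Message-passing games

The game is played in steps. In each step, the adversary chooses a process $p$ and a set of messages in transit to $p$. The process receives these messages, may draw elements uniformly at random from finite sets, updates its state, and may send messages and produce its output. A step has finitely many possible outcomes. A *broadcast* sends a message to every process, including the sender. Each process outputs at most once and may keep running afterwards.

A *run* is a sequence of steps, and a *history* is a finite run. We write $\tau\sim_p\tau'$ if $p$ has the same input and makes the same observations and draws in the histories $\tau$ and $\tau'$. Process $p$ *knows* a set $T$ of histories at $\tau$ if $\tau$ is in the interior of $T$ under $\sim_p$. In an infinite run, a process is *correct* if it takes infinitely many steps, and *faulty* otherwise.

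To treat failure detectors along with fixed quorum systems, we let each process $p$ hold a family $\mathcal Q_p$ of *known quorums*, which may grow during the run. We write $\mathcal Q$ for the family of all quorums ever known to some process in the run, and $\mathrm{pk}$ for $\mathrm{pk}_{\mathcal Q}$. An infinite run is *admissible* if:

- every message between correct processes is eventually received;
- eventually all correct processes hold the same family $\mathcal Q_\infty$;
- some member of $\mathcal Q_\infty$ consists of correct processes.

The game *over a quorum system* $\mathcal Q$ is the case where $\mathcal Q_p=\mathcal Q$ at all times. The game with *$t$ crashes*, for $t<n$, is played over the sets of size $n-t$.

### 2.3 Strategies and tasks

A *protocol* is a strategy for each process, depending only on the observations of that process. An *adversary* chooses each step as a function of the entire history, including all states and all past draws. Together with the inputs, they induce a probability measure on runs.

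A *task* assigns to each input vector a nonempty set of legal output vectors. A protocol *solves* the task if for all inputs:

- **Safety.** In every history, the outputs produced so far extend to a legal vector.
- **Termination.** Against every adversary, the admissible runs in which some correct process never outputs have probability $0$.

In *$k$-set agreement*, inputs range over a set of at least $n$ values. An output vector is legal if it contains at most $k$ different values, each of which is an input.

## 3 Almost-Sure Set Agreement

Throughout this section, values are elements of $\Pi$. This loses no generality, as process $p$ can propose the identifier $p$ and let its actual input travel with it.

### 3.1 Invariant, guide, and target

The processes go through rounds, each holding a value called its *estimate*. Our invariant is that a value absent from one round is absent from all later rounds. A process therefore draws only among values that it knows to be present in the current round. Such draws preserve the invariant whatever the other processes do.

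To prove progress, we choose among the allowed values with perfect information. A *guide* is a function that, just before each draw, recommends one of its possible outcomes. It may depend on everything that has happened in the run, so it need not be consistent with any $\sim_p$. It plays the role of the rank-decreasing action in [14]. A round is *guided* if none of its draws deviates from the recommendation.

Rounds overlap in time, since a slow process may draw for an old round arbitrarily late. The following lemma handles this.

**Lemma 1.** *Consider a sequence of rounds in each of which every process makes at most one draw, from a set of size at most $n$. For every guide and every adversary, almost surely infinitely many rounds are guided.*

*Proof.* Fix a finite set $I$ of rounds. At any moment, let $\theta_r=0$ if some draw of round $r$ has deviated. Otherwise let $\theta_r=n^{d-n}$, where $d\le n$ is the number of draws made so far in round $r$. Let $Z=\prod_{r\in I}(1-\theta_r)$.

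A draw of round $r$ changes only $\theta_r$. It multiplies $\theta_r$ by $n$ with probability at least $1/n$, and otherwise sets it to $0$. No other event changes $Z$. Hence $Z$ is a supermartingale with values in $[0,1]$ and initial value $(1-n^{-n})^{|I|}$.

If no round of $I$ is guided, then $Z$ eventually equals $1$. This therefore has probability at most $(1-n^{-n})^{|I|}$. Taking $I=\{r_0,\dots,r_0+m\}$ and letting $m\to\infty$ shows that, for every $r_0$, almost surely some round $r\ge r_0$ is guided. ∎

The target is a round that at most $k$ values will ever leave, and a process may output only when it knows that there is such a round. It cannot wait to hear from everyone, and the processes it does not hear from may contain several quorums. We deal with them by recursion.

Each round designates a set $S$ of at most $k$ values. A process whose estimate is in $S$ keeps it. The other processes run $(k-|S|)$-set agreement among themselves. If the processes of the first kind contain $|S|$ disjoint quorums, then by (1) the others contain at most $k-|S|$. Their smaller problem is then solved correctly, and at most $k$ values leave the round.

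### 3.2 Algorithm

We define protocols $P_k$ for all $k\ge0$. For each $k\ge1$, fix a periodic sequence $S_1,S_2,\dots$ that lists the nonempty subsets of $\Pi$ of size at most $k$.

A process $p$ that invokes an instance of $P_k$ with a value $x$ broadcasts $\mathsf{join}$ and sets its estimate $e:=x$. If $k\ge1$, it then executes the following phases for the rounds $r=1,2,\dots$

1. **Flood.** Let $B_p^0=\{e\}$. For $i=0,\dots,n^2-1$, broadcast $(r,i,B_p^i)$, wait for the messages $(r,i,B_u^i)$ of all members $u$ of some quorum $Q\in\mathcal Q_p$, and let
$$B_p^{i+1}=B_p^i\cup\bigcup_{u\in Q}B_u^i .$$
2. **Draw.** Draw a new estimate $e$ uniformly from $B_p^{n^2}$.
3. **Filter.** If $e\in S_r$, broadcast $\mathsf{hold}(r,e)$. Otherwise invoke, with value $e$, the instance of $P_{k-|S_r|}$ attached to round $r$. In that case, wait until this instance returns a value $v$ or some message $\mathsf{hold}(r,v)$ has been received, and set $e:=v$.

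Meanwhile, $p$ returns a value the first time one of the following rules applies.

- **Overflow.** If $p$ has received $\mathsf{join}$ from a set $X$ with $\mathrm{pk}_{\mathcal Q_p}(X)>k$, it returns $x$.
- **Certificate.** If for some $r$, process $p$ has received messages $\mathsf{hold}(r,\cdot)$ from a set $X$ with $\mathrm{pk}_{\mathcal Q_p}(X)\ge|S_r|$, it returns the least value in these messages.

An instance is named by the sequence of round numbers that leads to it. Messages carry the name of their instance and are stored until the receiver invokes it. At each step a process advances all its instances as far as it can.

Two details matter for termination. A process keeps running every instance it has invoked, even after the instance has returned or its result is no longer needed. Also, the Certificate rule applies to all rounds, including those that $p$ has long left.

The output of a process is the value returned by the top-level instance.

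**Theorem 2.** *Let $k\ge1$. Against every adversary, $P_k$ satisfies Termination and outputs only input values. In every run with $\mathrm{pk}(\Pi)\le k$, it outputs at most $k$ different values.*

**Corollary 3.** *Randomized $k$-set agreement is solvable over a quorum system $\mathcal Q$ if and only if $\mathrm{pk}_{\mathcal Q}(\Pi)\le k$. In particular, it is solvable with $t$ crashes if and only if $t<kn/(k+1)$.*

*Proof.* Sufficiency is Theorem 2, and necessity is the usual partition argument. Give the processes distinct inputs. A quorum that runs alone almost surely produces an output, so it does in some history. This output is the input of one of its members, since the other inputs can be changed without affecting the history. Concatenating such histories for $k+1$ disjoint quorums violates Safety.

With $t$ crashes, the packing number is $\lfloor n/(n-t)\rfloor$. It is at most $k$ exactly when $t<kn/(k+1)$. ∎

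Theorem 2 follows from the next two lemmas, applied to the top-level instance. The *participants* of an instance are the processes that invoke it at some point of the run. The first lemma formalizes the counting argument of Section 3.1, and holds for all outcomes of the draws.

**Lemma 4.** *In every run, each value returned by an instance of $P_k$ is a value with which that instance was invoked. If its set $X$ of participants satisfies $\mathrm{pk}(X)\le k$, then it returns at most $k$ different values.*

For termination, let $m$ be the largest number of disjoint quorums of correct processes. If $m>k$, the Overflow rule applies. Otherwise we construct a guide that recommends a new value only when it can exhibit a new disjoint quorum. Once the faulty processes have stopped, a guided round leaves at most $m$ values. By the invariant, no other value comes back. When this set of values is next designated, all correct processes send $\mathsf{hold}$, and their messages eventually form a certificate.

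**Lemma 5.** *Against every adversary, the following holds almost surely. If the run is admissible, then every instance that is invoked by all correct processes returns at all of them.*

## 4 Reductions

We apply Theorem 2 to failure detectors and to other tasks, and then show where characterizations of this kind stop.

### 4.1 The weakest failure detector

We use the framework of [9]. A *failure pattern* specifies when processes crash, with at least one process never crashing, and an *environment* is a set of failure patterns. A *failure detector* $D$ assigns to each pattern a set of possible functions $H$. A process $p$ that takes a step at time $s$ obtains the *sample* $H(p,s)$. Here a run is admissible if it is consistent with a pattern of the environment and such a function $H$, and all messages between correct processes are received. Safety is required in the prefixes of admissible runs.

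The samples of $\Sigma_k$ [5] are nonempty sets of processes with two properties:

- **Intersection.** Among any $k+1$ samples, taken at any processes and times, two intersect.
- **Liveness.** Eventually, the samples of correct processes contain only correct processes.

**Theorem 6.** *In every environment, $\Sigma_k$ is the weakest failure detector for randomized $k$-set agreement. That is, some randomized protocol solves $k$-set agreement with $\Sigma_k$, and if some randomized protocol solves it with $D$, then a deterministic protocol emulates $\Sigma_k$ from $D$.*

*Proof.* For the first claim, let each process $p$ add to $\mathcal Q_p$, and broadcast, every set that it obtains from $\Sigma_k$ or from another process. There are finitely many sets, so the correct processes eventually hold the same family. By Liveness it contains a set of correct processes, and by Intersection $\mathrm{pk}(\Pi)\le k$. Theorem 2 applies, even if the adversary chooses crashes and samples adaptively.

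For the second claim, we combine the extraction of [5] with the simulation technique of [9]. Let $A$ solve $k$-set agreement with $D$. At every step, each process takes a sample of $D$ and broadcasts all samples it knows, together with their causal order. A *chain* is a sequence of samples each of which causally precedes the next.

A process *certifies* a set $X$ if it knows a finite chain of samples taken by members of $X$, and there is a history of $A$ that contains an output and whose steps use these samples in order. In this history, each process has its identifier as input, while deliveries and outcomes of draws are arbitrary. For each chain this is a finite search. The output belongs to $X$, as in the proof of Corollary 3.

Suppose that $k+1$ pairwise disjoint sets are certified. Interleave their histories according to the real times of the samples. The result is a history of $A$, consistent with the actual failure pattern and samples, that has $k+1$ different outputs. This contradicts Safety.

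The set $U$ of correct processes is eventually certified by every correct process. Indeed, some infinite chain visits the members of $U$ in round robin, and all correct processes learn each of its prefixes. Scheduling $A$ along this chain and delivering all messages produces only admissible runs. Hence some finite sequence of draws leads to an output.

Finally, give each set $X$ a score at $p$, namely the minimum over $u\in X$ of the last step at which $p$ received a message from $u$ (or $0$ if there is none). Process $p$ emits a set of maximal score among $\Pi$ and the sets it has certified. Intersection holds because no $k+1$ certified sets are pairwise disjoint and $\Pi$ meets every nonempty set. Liveness holds because the score of $U$ tends to infinity, while sets with a faulty member have bounded score. ∎

### 4.2 Colorless tasks

A *colorless task* constrains only the sets of input and output values. It has a family of allowed input sets, closed under nonempty subsets. For each input set $\sigma$ it has a family $\Delta(\sigma)$ of allowed output sets, closed under subsets, such that $\sigma'\subseteq\sigma$ implies $\Delta(\sigma')\subseteq\Delta(\sigma)$. We call the task *unanimous* if each $\Delta(\{v\})$ allows exactly one output value $f(v)$. Set agreement, approximate agreement, and loop agreement [16] are unanimous.

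**Corollary 7.** *A unanimous colorless task has a randomized solution over $\mathcal Q$ if and only if $f(\sigma)\in\Delta(\sigma)$ for all input sets $\sigma$ with $|\sigma|\le\mathrm{pk}_{\mathcal Q}(\Pi)$.*

*Proof.* If the condition holds, run $P_k$ with $k=\mathrm{pk}_{\mathcal Q}(\Pi)$ and apply $f$ to the result. On input set $\sigma$, the outputs form a set $f(\sigma')$ with $\sigma'\subseteq\sigma$ and $|\sigma'|\le k$. It belongs to $\Delta(\sigma')\subseteq\Delta(\sigma)$.

Conversely, give the values of $\sigma$ to $|\sigma|$ disjoint quorums, one value per quorum, and give arbitrary values of $\sigma$ to the other processes. Running alone, the quorum with value $v$ cannot exclude that all inputs are $v$, so it outputs $f(v)$. Concatenating these histories shows that $f(\sigma)\in\Delta(\sigma)$. ∎

### 4.3 Arbitrary tasks

Consider six processes and the quorum system

$$\mathcal Q_\square=\{\{1,2\},\{3,4\},\{1,3\},\{2,4\}\}.$$

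Its packing number is $2$. Following [15, 16], we reduce from a homotopy problem, but the reduction must now resist randomization. The idea is that the quorums $\{1,2\}$ and $\{3,4\}$ make independent progress, which spans a square. At any point of this square the adversary can regroup the processes into $\{1,3,5\}$ and $\{2,4,6\}$, and both groups must output.

*The homotopy problem.* An instance is a finite simplicial complex $K$ with two simple paths $\gamma_0,\gamma_1$ from a vertex $a$ to a vertex $b\ne a$, each of which is an induced subcomplex. The question is whether the paths are homotopic with fixed endpoints.

This is undecidable, by the undecidability of the word problem for finitely presented groups (see [22]). Given a word, attach a cylinder to the presentation complex along the corresponding loop, triangulate, and cut the free boundary circle into two arcs. A barycentric subdivision makes the arcs induced. They are homotopic exactly when the word is trivial.

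A *grid* is a map $F$ from $\{0,\dots,M\}\times\{0,\dots,M'\}$ to the vertices of $K$, with $M,M'\ge1$, that sends the corners of each unit square to a simplex and satisfies

$$F(0,j)=a,\qquad F(M,j)=b,\qquad F(i,0)\in\gamma_0,\qquad F(i,M')\in\gamma_1 .$$

A grid exists if and only if the paths are homotopic. Indeed, a grid extends to a continuous map of the rectangle. Its horizontal sides stay inside the arcs $\gamma_0$ and $\gamma_1$ because these are induced, so it gives a homotopy.

Conversely, subdivide a homotopy so finely that the squares around each point $(i,j)$ map into the open star of some vertex $F(i,j)$. Vertices whose open stars meet span a simplex, which gives the condition on squares. A point of a subcomplex lies only in open stars of vertices of that subcomplex, which gives the boundary conditions.

*The task.* Each process $u$ has an input bit $x_u$, and the pair $(u,x_u)$ is the *witness for $u$*. An output consists of a label and a set of process-bit pairs, all of which must be witnesses. The labels are as follows.

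- Processes $2$ and $4$ have a single label.
- Process $1$ has the labels $\mathsf{done}$ and $\mathsf{quit}$, where $\mathsf{quit}$ requires a witness for a process outside $\{1,2\}$. The same holds for process $3$ and $\{3,4\}$.
- Process $5$ has the label $\mathsf{quit}$, which requires a witness for $6$, the label $\mathsf{out}$, which requires a witness for $2$ or $4$, and the vertices of $K$.
- Process $6$ has the label $\mathsf{quit}$, which requires a witness for $5$, the label $\mathsf{out}$, and the simplices of $K$.

A legal output vector must also satisfy three conditions.

(i) If neither $5$ nor $6$ quits, then both are $\mathsf{out}$, or $5$ outputs a vertex of the simplex output by $6$.

(ii) A vertex output without a witness for $2$ is $a$. A vertex output without a witness for $4$ lies on $\gamma_0$.

(iii) If $5$ outputs a vertex, then this vertex is $b$ when $1$ is $\mathsf{done}$, and lies on $\gamma_1$ when $3$ is $\mathsf{done}$.

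The task is finite and computable from the instance. A partial vector that violates no requirement extends to a legal one, by letting the missing processes among $1,3,5,6$ quit.

*From a grid to a protocol.* Extend $F$ to $\mathbb N^2$ by truncating its arguments at $M$ and $M'$. Every process begins with a broadcast, and every message and output carries all witnesses known to its author.

Processes $1$ and $2$ keep counters $c_1,c_2$, initially $0$. Process $2$ first sends $0$ to process $1$. On receiving $j$, process $1$ sets $c_1=j+1$ and sends it back. On receiving $j$, process $2$ sets $c_2=j$ and sends it back. Thus $c_2\le c_1\le c_2+1$ at all times. Processes $3$ and $4$ do the same. When one of these four processes learns a witness for $5$ or $6$, it freezes its counter forever and broadcasts it in a *report*. The outputs are as follows.

- Processes $2$ and $4$ output at once.
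- Process $1$ outputs $\mathsf{done}$ when $c_1\ge M$, or quits when it has the required witness, whichever comes first. Process $3$ does the same with $c_3\ge M'$.
- Process $5$ waits for a report from $2$ or $4$, or for reports from both $1$ and $3$. It quits if it then has a witness for $6$. Otherwise it outputs $\mathsf{out}$ if it has a report from $2$ or $4$, and $F(c_1,c_3)$ if not.
- Process $6$ is symmetric, with the roles of $\{1,3,5\}$ and $\{2,4,6\}$ exchanged. In the last case it outputs the simplex $F(\{c_2,c_2+1\}\times\{c_4,c_4+1\})$.

Every quorum contains $2$ or $3$. Hence a correct process $1$ hears from $3$, learns a witness for $5$ or $6$, or counts up to $M$. The case of process $3$ is analogous. If $5$ or $6$ is correct, then all members of a correct quorum report, and every quorum satisfies both waiting conditions. So all correct processes output.

Suppose that $5$ and $6$ both output and neither quits. Every report carries a witness for one of them, so no report was received by both before their outputs. If $5$ is $\mathsf{out}$, then $6$ lacks the report of $2$ or of $4$ and is $\mathsf{out}$ too, and symmetrically. Otherwise (i) follows from the inequalities between the counters. If $c_1\ge1$, the report of $1$ carries a witness for $2$, and similarly for $c_3$ and $4$, which gives (ii). Counters never decrease, which gives (iii).

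*From a protocol to a grid.* Suppose that a randomized protocol solves the task, and set all inputs to $0$. In the *exchange* of $\{1,2\}$, these two processes alternate steps, starting with $1$, and receive all pending messages sent within the pair. The exchange of $\{3,4\}$ is analogous and starts with $3$. Consider the following schedules.

- One of the two exchanges runs alone forever.
- For $i,j\ge0$, the exchanges run until $1$ has taken $i$ steps and $3$ has taken $j$ steps. Then $1,3,5$ run forever in round robin, receiving exactly the pending messages sent within this group. Let $y(i,j)$ be the label output by $5$.
- For $i,j\ge0$, the same is done with $2$, $4$ and the group $2,4,6$. Let $z(i,j)$ be the label output by $6$.

These countably many schedules are admissible and do not depend on the draws. We can therefore fix a random tape for each process such that, under each of them, all correct processes output. A process never outputs a witness for $u$ unless a sequence of messages from $u$ has reached it, since otherwise flipping $x_u$ would violate Safety.

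Hence, in their exchanges, process $1$ outputs $\mathsf{done}$ within some $M\ge1$ steps, and process $3$ within some $M'\ge1$ steps. For the same reason, no $y(i,j)$ or $z(i,j)$ is $\mathsf{quit}$, and $y(0,0)$ is a vertex.

If $i\in\{i',i'+1\}$ and $j\in\{j',j'+1\}$, then $y(i,j)$ and $z(i',j')$ occur in one history. In it, the processes $1,2,3,4$ take $i,i',j,j'$ steps of their exchanges, and then the two groups run separately. These pairs form a connected graph. By (i), every $y(i,j)$ is therefore a vertex, and the corners of each unit square lie in the corresponding simplex $z(i',j')$. Conditions (ii) and (iii) give the four boundary conditions, so $y$ restricts to a grid.

Thus the task has a deterministic solution if the paths are homotopic, and no randomized solution otherwise. The construction does not cover the game with $t$ crashes for $n/2\le t\le n-2$, where we leave decidability open.

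**Theorem 8.** *It is undecidable whether a finite task for six processes has a randomized solution over $\mathcal Q_\square$.*

## A Proof of Lemma 4

**Lemma 4.** *In every run, each value returned by an instance of $P_k$ is a value with which that instance was invoked. If its set $X$ of participants satisfies $\mathrm{pk}(X)\le k$, then it returns at most $k$ different values.*

*Proof.* We use induction on $k$. The Overflow rule returns a value with which the instance was invoked. It never applies if $\mathrm{pk}(X)\le k$, because only participants send $\mathsf{join}$ and $\mathcal Q_p\subseteq\mathcal Q$. This settles the case $k=0$, in which there are no rounds.

Let $k\ge1$. Over the whole run, define:

- $E_r$, the set of estimates with which processes start round $r$;
- $D_r$, the set of values drawn in round $r$;
- $W_r$, the set of values that occur in a message $\mathsf{hold}(r,\cdot)$ or are returned by the instance attached to round $r$.

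We have

$$E_{r+1}\subseteq W_r\subseteq D_r\subseteq E_r. \tag{2}$$

The first inclusion follows from the Filter phase. For the second, held values were drawn in round $r$, and by induction the attached instance returns only values with which it was invoked, which were also drawn in round $r$. The third holds because all sets flooded in round $r$ are subsets of $E_r$.

A value returned by the Certificate rule for round $r$ lies in $W_r\subseteq E_1$. This proves the first claim.

Now assume $\mathrm{pk}(X)\le k$. If any value is returned, let $r$ be the least round for which some process applies the Certificate rule. By (2), all returned values lie in $W_r$.

Let $Y$ be the set of processes that send $\mathsf{hold}(r,\cdot)$, and let $Z$ be the set of participants of the instance attached to round $r$. These are disjoint subsets of $X$, and the certificate shows that $\mathrm{pk}(Y)\ge|S_r|$. By (1), we get $\mathrm{pk}(Z)\le k-|S_r|$. By induction, the attached instance returns at most $k-|S_r|$ values. The held values lie in $S_r$, so $|W_r|\le k$. ∎

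## B Proof of Lemma 5

**Lemma 5.** *Against every adversary, the following holds almost surely. If the run is admissible, then every instance that is invoked by all correct processes returns at all of them.*

*Proof.* We establish a property of flooding, use it to construct the guide, and conclude by induction on $k$. In the first two parts, we fix an instance and a round.

*Flooding.* Suppose that $p$ has computed $B_p^{i+n}$. We claim that there are an index $i'$ with $i\le i'<i+n$, a quorum $Q$ already used by some process in this round, and a nonempty set $B\subseteq B_p^{i+n}$ such that

$$B_u^{i'}=B\quad\text{for all }u\in Q. \tag{3}$$

Let $p_n=p$. Suppose that $p_\ell$, with $\ell\ge1$, has computed $B_{p_\ell}^{i+\ell}$ using the quorum $Q$. Then $B_u^{i+\ell-1}\subseteq B_{p_\ell}^{i+\ell}$ for all $u\in Q$. If equality holds for all $u\in Q$, we obtain (3) with $i'=i+\ell-1$. Otherwise, let $p_{\ell-1}$ be a member of $Q$ for which the inclusion is strict. Reaching $p_0$ would give a strictly decreasing chain of $n+1$ nonempty subsets of $\Pi$, which is impossible.

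*The guide.* The guide keeps a list of distinct values for the round, initially empty. Suppose that $p$ is about to draw from $L=B_p^{n^2}$ and that the list is $v_1,\dots,v_{j-1}$.

If $L$ contains a listed value, the guide recommends the first such value. Otherwise $j\le n$, since $L$ is nonempty. The guide then applies the claim to $p$ with $i=(j-1)n$. It obtains an index $i_j$ with $(j-1)n\le i_j<jn$, a quorum $Q_j$, and a nonempty set $B\subseteq B_p^{jn}\subseteq L$ satisfying (3). It appends $v_j=\min B$ to the list and recommends it.

The quorums $Q_1,Q_2,\dots$ are pairwise disjoint. Indeed, suppose that $u\in Q_l\cap Q_j$ with $l<j$. Since $i_l<i_j$ and the sets of $u$ only grow,

$$v_l\in B_u^{i_l}\subseteq B_u^{i_j}\subseteq L,$$

where $L$ is the set for which $v_j$ was appended. But that set contained no listed value.

In a guided round, every drawn value is listed. Hence:

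$(\star)$ *If $d$ different values are drawn in a guided round, then there are $d$ pairwise disjoint quorums, each known to a process that starts this round and consisting of processes that start this round.*

*Conclusion.* There are countably many instances. By Lemma 1, almost surely every instance has infinitely many guided rounds, where a round without draws counts as guided. Fix an admissible run with this property. Let $U$ be its set of correct processes, and let $m=\mathrm{pk}_{\mathcal Q_\infty}(U)\ge1$. We show by induction on $k$ that an instance of $P_k$ invoked by all of $U$ returns at all of $U$.

If $k<m$, every correct process eventually holds $\mathcal Q_\infty$ and receives $\mathsf{join}$ from all of $U$. It then returns by the Overflow rule, unless it has returned earlier. This includes the case $k=0$.

Let $k\ge m$. We first show that all correct processes complete all rounds. Suppose that they all start round $r$. They complete each iteration of the Flood phase, because they eventually know a quorum contained in $U$. If one of them draws a value in $S_r$, its $\mathsf{hold}$ message lets all of them complete the Filter phase. Otherwise they all invoke the attached instance of $P_{k-|S_r|}$, which returns at all of them by the induction hypothesis.

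Faulty processes take finitely many steps, so they start only finitely many rounds. Hence some guided round $r$ is started only by correct processes. The quorums known to these processes belong to $\mathcal Q_\infty$, so $(\star)$ gives $1\le|D_r|\le m\le k$.

Choose $r'\ge r$ with $S_{r'}=D_r$. By (2), we have $D_{r'}\subseteq D_r$, so every correct process broadcasts $\mathsf{hold}(r',\cdot)$. Every correct process eventually receives these messages from all of $U$ and holds $\mathcal Q_\infty$. Since $\mathrm{pk}_{\mathcal Q_\infty}(U)=m\ge|S_{r'}|$, it returns by the Certificate rule, unless it has returned earlier. ∎
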